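\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\pd}{\partial}

\begin{document}
\title{\bf Convergence of the large $N$ limit and the $1/N$ expansion in two dimensional gauge theory with bosons and fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the continuum light cone Hamiltonian of two dimensional $SU(N)$ gauge theory with fundamental bosons and fermions, at baryon number zero. Under a positivity condition on the planar meson equation, we prove that it defines a positive self-adjoint operator on color singlets with up to $\theta N$ quark-antiquark pairs, for small fixed $\theta$. Its inverse converges in norm, at the rate $N^{-1/2}$, to that of the free meson theory obtained by linearizing on the supergrassmannian. Every meson mass below the two-meson threshold has an asymptotic expansion to all orders in $1/N$. For massive fermions alone no condition and no bound on the number of pairs is needed. With bosons and no quartic coupling, a bound of order $N$ is shown to be necessary.
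\end{abstract}

\section{Introduction}

Two dimensional gauge theories are the simplest confining field theories in which the large $N$ expansion can be examined. 't Hooft \cite{thooft} summed their planar diagrams and found an integral equation for the meson masses. Analogous equations hold for scalar quarks \cite{scalar} and for mesons made of a scalar and a fermion \cite{aoki}. Rajeev \cite{rajeev} described the limit as a classical system on an infinite dimensional Grassmannian, whose quantization was studied in \cite{rt}. Konechny and Turgut \cite{kt} showed that with both kinds of matter the phase space is a supergrassmannian, and recovered the four meson equations by linearizing at its base point. These derivations do not estimate the terms they discard, so they do not decide whether the spectrum at finite $N$ approaches the planar one.

The planar equation itself is well understood. Its operator theory goes back to \cite{math}, and it has an integrable structure for both fermions and scalars \cite{flz}. Corrections in $1/N$ have been obtained in formal perturbation theory by Barb\'on and Demeterfi \cite{bd}, Itakura \cite{itakura} and Kochergin \cite{kochergin}; these works are the closest to ours. Infrared cancellations in meson scattering have been checked through order $N^{-2}$ \cite{sazdjian}. At finite $N$ there are exact results on the singlets of free models with finitely many modes \cite{koch}, and rigorous upper bounds on masses at fixed lattice spacing \cite{gmr}. We know of no proof that the continuum spectrum converges, even in 't Hooft's original model.

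Here we give such a proof, with no lattice, box or momentum cutoff. We obtain four results.
\begin{itemize}
\item[I.] On singlets with at most $\theta N$ pairs, the Hamiltonian agrees with a many-body version of the meson equations up to a relative error $C\sqrt\theta$, uniformly in $N$. In particular it is positive and self-adjoint there.
\item[II.] Its inverse is within $CN^{-1/2}$, in norm, of the inverse of the free meson Hamiltonian.
\item[III.] Each level below the two-meson threshold has an asymptotic series in $1/N$, independent of $\theta$. Keeping only $\ell$ pairs changes the level by $O(N^{-\ell})$.
\item[IV.] With scalars and no quartic coupling, positivity fails when $\theta$ is large, and the unrestricted Hamiltonian is unbounded below for every $N\ge2$ and every scalar mass.
\end{itemize}
Results I--III assume the positivity condition (\ref{A}) on the planar equation. In 't Hooft's model, II and III hold for every positive quark mass on the whole space of singlets with baryon number zero. As in \cite{kt}, the light cone Hamiltonian is taken as the definition of the theory. We do not treat baryons, the Yukawa model of \cite{kt}, or the nonlinear classical flow.

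The main difficulty is that the linear potential is unbounded, so a term suppressed by $1/N$ need not be small. We handle it with an exact formula for the color charge density in terms of maps that delete one meson. These maps are a version of Dyson's non-unitary boson representation \cite{dyson}. The near orthogonality of color pairings for $n^2\ll N$ pairs is known \cite{harrow}, but we need estimates for $n$ proportional to $N$. The general plan, an a priori bound followed by localization in particle number, is borrowed from the mathematical theory of the Bose gas \cite{bose}.

Section 2 defines the Hamiltonian. Section 3 relates the singlets to the tangent space of the supergrassmannian and estimates the Coulomb energy. Results I and II are proved in Section 4, and III in Section 5. Appendix A contains the kernel estimates and Appendix B the proof of IV.

\section{The Hamiltonian on color invariant states}

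We use the first model of \cite{kt}: a Dirac fermion and a complex scalar with a quartic coupling, both in the fundamental representation. In terms of the rescaled couplings of that paper put
\[
\gamma=g^2/\pi>0,\qquad \eta=\lambda^2/8\pi\ge0 .
\]
Let $s\in\{B,F\}$ label the two species. The operators $b_{s\alpha}(p)$ and $d_{s\alpha}(p)$, $p>0$, annihilate quarks and antiquarks, and their graded commutators with the adjoints are normalized to $\delta(p-q)$. The generators $T^A$ are Hermitian, traceless and orthonormal, so that
\begin{equation}\label{fierz}
\sum_A T^A\otimes T^A=X-\frac1N ,
\end{equation}
where $X$ exchanges the two factors. Set
\[
v_F=y_F=1,\qquad v_B(p,q)=\frac{p+q}{2\sqrt{pq}},\qquad y_B(p,q)=\frac{p-q}{2\sqrt{pq}} .
\]
The modes of the color current and of the scalar density that lower the momentum by $k>0$ are
\begin{align*}
J^A(k)&=\sum_s\int_0^\infty\! dp\; v_s(p,p+k)\Big[b_s^\dagger(p)T^Ab_s(p+k)-d_s^\dagger(p)(T^A)^td_s(p+k)\Big]+Y^A(k),\\
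Y^A(k)&=\sum_s\int_0^k dp\; y_s(p,k-p)\,d_s(k-p)T^Ab_s(p),\\
\sigma(k)&=\int_0^\infty\! dp\,\frac{b_B^\dagger(p)\cdot b_B(p+k)+d_B^\dagger(p)\cdot d_B(p+k)}{\sqrt{p(p+k)}}+\int_0^k dp\,\frac{d_B(k-p)\cdot b_B(p)}{\sqrt{p(k-p)}} .
\end{align*}
A dot denotes contraction of color. Let $\rho^A(k)$ be $J^A(k)-Y^A(k)$ with $v_s$ replaced by $1$. With sums over $A$ understood, the Hamiltonian is
\begin{align}
H&=H_0+\gamma\,\cC+\frac\gamma N\int_0^\infty\frac{dk}{k^2}:\!J^{A\dagger}J^A-\rho^{A\dagger}\rho^A\!:+\frac\eta N\int_0^\infty dk:\!\sigma^\dagger\sigma\!: ,\label{H}\\
H_0&=\sum_l\frac{m_l^2}{p_l},\qquad \cC=\frac1N\int_0^\infty\frac{dk}{k^2}\,\rho^{A\dagger}(k)\rho^A(k).\nonumber
\end{align}
Here $l$ runs over all partons and $m_l$ is $m_B$ or $m_F$.

The gauge part of (\ref{H}) is the Coulomb energy $(\gamma/N)\int dk\,k^{-2}J^\dagger J$ with one term removed. The scalar self-energy contains
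\[
\frac{v_B(p,p+k)^2}{k^2}=\frac1{k^2}+\frac1{4p(p+k)} .
\]
The first term is kept in $\cC$. The second gives the logarithmic divergence that is absorbed into $m_B^2$.

Let $\cH_n$, $n\ge1$, be the space of singlets with $n$ quarks and $n$ antiquarks. The vacuum decouples and is left out. We regard $H$ as a quadratic form and write $H[\psi]=H(\psi,\psi)$. It connects $\cH_n$ only to $\cH_n$ and $\cH_{n\pm1}$. We measure it against
\[
\omega=\sum_l\frac1{p_l},\qquad \cE=\omega+\cC .
\]
The estimates of Appendix A show that $H$ is well defined on states with finitely many pairs and finite $\cE$.

All these forms conserve the total momentum $P$, and by scaling each is $P^{-1}$ times a fixed form on the space of states with $P=1$. An inequality between them in Fock space is therefore equivalent to the same inequality at $P=1$. All spectral statements refer to $P=1$, where $H$ is the squared mass and
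\begin{equation}\label{nsq}
\omega\ge4n^2\quad\hbox{on }\cH_n .
\end{equation}
The letters $c,C$ denote positive constants that depend only on the masses and couplings, unless stated otherwise.

The one-meson space is $\cK=\fh\otimes\fh$, with $\fh=L^2(\mathbb R_+)\otimes\mathbb C^{1|1}$. At $P=1$ its elements have four components $f_{ss'}(x)$, $0<x<1$. With sums over $s,s'$ understood, define
\begin{align*}
w[f]&=\int\frac{|f_{ss'}(x)|^2}{x(1-x)}\,dx,\qquad
e[f]=\frac12\iint\frac{|f_{ss'}(x)-f_{ss'}(y)|^2}{(x-y)^2}\,dx\,dy,\\
\kappa[f]&=\iint\frac{v_s(x,y)v_{s'}(1-x,1-y)-1}{(x-y)^2}\,\overline{f_{ss'}(x)}f_{ss'}(y)\,dx\,dy,\\
a[f]&=\Big|\int\frac{f_{BB}(x)\,dx}{\sqrt{x(1-x)}}\Big|^2,\qquad
h=\frac{m_s^2}x+\frac{m_{s'}^2}{1-x}+\gamma e-\gamma\kappa+\eta a .
\end{align*}
We extend these forms to other values of $P$ by scaling. Subscripts, as in $w_{ll'}=1/p_l+1/p_{l'}$, indicate the two partons on which a form acts. If $t_l(k)$ replaces the argument $p_l$ of a wave function by $p_l+k$, a change of variables gives
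\begin{equation}\label{e}
e[f]=\int_0^\infty\frac{dk}{k^2}\,\|(t_1(k)-t_2(k))f\|^2 .
\end{equation}

Written with a finite part integral, the equation $hf=\mu f$ is
\begin{align*}
\mu f_{ss'}(x)={}&\Big(\frac{m_s^2-\gamma}x+\frac{m_{s'}^2-\gamma}{1-x}\Big)f_{ss'}(x)
-\gamma\int_0^1\frac{v_s(x,y)v_{s'}(1-x,1-y)}{(x-y)^2}f_{ss'}(y)\,dy\\
&+\eta\,\delta_{sB}\delta_{s'B}\int_0^1\frac{f_{BB}(y)\,dy}{\sqrt{x(1-x)y(1-y)}} .
\end{align*}
These are the four meson equations of \cite{kt}. We assume that
\begin{equation}\label{A}
h\ge c\,w\quad\hbox{for some }c>0 .
\end{equation}
Appendix A shows that
\begin{equation}\label{kappa}
|\kappa[f]|\le\tfrac54\,w[f],\qquad 0\le a[f]\le w[f],
\end{equation}
and that (\ref{A}) holds whenever $m_F>0$ and $m_B^2>5\gamma/4$. Without scalars it holds for every $m_F>0$. From (\ref{A}) and (\ref{kappa}) we get
\begin{equation}\label{hwe}
c\,(w+e)\le h\le C\,(w+e).
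\end{equation}
Thus $h$ is a closed form whose domain embeds continuously in the Sobolev space $H^{1/2}(0,1)$, and hence compactly in $L^2$. Its spectrum consists of eigenvalues $0<\mu_1\le\mu_2\le\dots$, which we list with multiplicity.

\section{Singlets and the tangent space of the supergrassmannian}

Throughout this section $\nu=n/N\le1/4$. The index $i$ labels quarks and $j$ labels antiquarks.

Let $\cS_n$ be the space of invariant tensors in $(\mathbb C^N)^{\otimes n}\otimes(\overline{\mathbb C^N})^{\otimes n}$. By Schur-Weyl duality it is spanned by the unit vectors $|\tau\rangle$, $\tau\in S_n$, in which quark $i$ forms a singlet with antiquark $\tau(i)$. Let $r_{ij}^\dagger:\cS_{n-1}\to\cS_n$ insert a normalized singlet in the positions $i,j$. Then $r_{ij}r_{ij}^\dagger=1$, while for $j\ne j'$ the map $r_{ij}r_{ij'}^\dagger$ is $1/N$ times a relabeling of one antiquark. For fixed $i$, the operator matrix $(r_{ij}r_{ij'}^\dagger)_{jj'}$ is therefore within $\nu$ of the identity in norm. This gives
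\begin{equation}\label{frame}
(1-\nu)\sum_j\|\chi_j\|^2\le\Big\|\sum_jr_{ij}^\dagger\chi_j\Big\|^2\le(1+\nu)\sum_j\|\chi_j\|^2 .
\end{equation}
Applying it $n$ times we find
\begin{equation}\label{gram}
(1-\nu)^n\sum_\tau|z_\tau|^2\le\Big\|\sum_\tau z_\tau|\tau\rangle\Big\|^2\le(1+\nu)^n\sum_\tau|z_\tau|^2 .
\end{equation}

The pairings are thus linearly independent, and we may define $\pd_{ij}:\cS_n\to\cS_{n-1}$ on this basis. It deletes the pair $(i,j)$ from $|\tau\rangle$ if $\tau(i)=j$, and gives zero otherwise. Each parton has exactly one partner, so
\begin{equation}\label{unity}
\sum_jr_{ij}^\dagger\pd_{ij}=1\quad\hbox{for each }i,\qquad \sum_ir_{ij}^\dagger\pd_{ij}=1\quad\hbox{for each }j .
\end{equation}
In particular $r_{ij}-\pd_{ij}=\sum_{j'\ne j}r_{ij}r_{ij'}^\dagger\pd_{ij'}$. Together with (\ref{frame}) this yields
\begin{gather}
\sum_j\|\pd_{ij}\psi\|^2=(1+O(\nu))\|\psi\|^2,\qquad
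\sum_j\|(r_{ij}-\pd_{ij})\psi\|^2\le C\nu^2\|\psi\|^2,\label{rd}\\
\sum_j\|r_{ij}\psi\|^2\le(1+\nu)\|\psi\|^2 .\label{r}
\end{gather}
The same bounds hold for sums over $i$ at fixed $j$.

These maps act on color only, so the bounds persist when the tensors take values in a space of momentum wave functions. Apply (\ref{rd}) to $p_i^{-1/2}\psi$, apply its counterpart to $p_j^{-1/2}\psi$, and sum over partons. For $\psi\in\cH_n$ the result is
\begin{equation}\label{kin}
\sum_{ij}w_{ij}[\pd_{ij}\psi]=(1+O(\nu))\,\omega[\psi],\qquad
\sum_{ij}w_{ij}[(r_{ij}-\pd_{ij})\psi]\le C\nu^2\omega[\psi].
\end{equation}
The first relation also holds with each $1/p_l$ weighted by $m_l^2$. It writes a one-body operator as a sum over mesons, which is the role played in the classical theory by the constraint $\Phi^2=1$ of \cite{kt}.

We now do the same for the Coulomb energy. Let $T_l^A$ act as $T^A$ on a quark and as $-(T^A)^t$ on an antiquark, so that $\rho^A(k)=\sum_lT_l^At_l(k)$. Insert the first identity of (\ref{unity}) in each quark term and the second in each antiquark term. Since $T_j^Ar_{ij}^\dagger=-T_i^Ar_{ij}^\dagger$, we obtain the exact formula
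\begin{equation}\label{key}
\rho^A(k)\psi=\sum_iT_i^A\xi_i,\qquad \xi_i=\sum_jr_{ij}^\dagger\big(t_i(k)-t_j(k)\big)\pd_{ij}\psi .
\end{equation}
Every term vanishes at $k=0$, so no infrared cancellation between terms remains to be tracked. By (\ref{fierz}),
\[
\sum_A\Big\|\sum_iT_i^A\xi_i\Big\|^2=\Big(N-\frac1N\Big)\sum_i\|\xi_i\|^2+\sum_{i\ne i'}\Big\langle\xi_i,\Big(X_{ii'}-\frac1N\Big)\xi_{i'}\Big\rangle ,
\]
which lies between $N(1\pm2\nu)\sum_i\|\xi_i\|^2$. We estimate $\|\xi_i\|^2$ by (\ref{frame}), integrate over $k$, and use (\ref{e}):
\begin{equation}\label{coul}
(1-2\nu)(1-\nu)\sum_{ij}e_{ij}[\pd_{ij}\psi]\le\cC[\psi]\le(1+2\nu)(1+\nu)\sum_{ij}e_{ij}[\pd_{ij}\psi].
\end{equation}

The many-body version of the meson equations is the form
\[
\cD[\psi]=\sum_{ij}h_{ij}[\pd_{ij}\psi],
\]
extended to sums of sectors with no cross terms. By (\ref{hwe}), (\ref{kin}) and (\ref{coul}),
\begin{equation}\label{DE}
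c\,\cE\le\cD\le C\,\cE\qquad(n\le N/4).
\end{equation}

To connect this with the geometry, recall that the tangent space of the supergrassmannian at its base point consists of the Hilbert-Schmidt maps from negative to positive momenta \cite{kt}. This is the space $\cK$. Quantizing the linearized theory gives the graded Fock space $\cF=\bigoplus_{n\ge1}\cF_n$ over $\cK$, in which $BB$ and $FF$ mesons are bosons and $BF$ and $FB$ mesons are fermions. Its Hamiltonian $H_\infty$ is the second quantization of $h$.

Expand $\psi\in\cH_n$ in pairings. The graded symmetry in quarks and in antiquarks determines all coefficients from that of the identity pairing. That coefficient is subject only to graded symmetry under permutations of whole pairs. Hence
\begin{equation}\label{I}
I:\cF_n\to\cH_n,\qquad IF=\frac1{\sqrt{n!}}\sum_\tau(\tau F)\otimes|\tau\rangle
\end{equation}
is a bijection. Here $\tau F$ is $F$ with its $i$-th antiquark moved to position $\tau(i)$, including the sign due to the grading. The form $h$ is positive and preserves the species of each parton, so (\ref{gram}) applies both to the norm and to each term of $\cD$. Using $1-\nu\ge e^{-2\nu}$ we get
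\begin{equation}\label{fock}
e^{-2n^2/N}\le\frac{\|IF\|^2}{\|F\|^2}\le e^{2n^2/N},\qquad
e^{-2n^2/N}\le\frac{\cD[IF]}{H_\infty[F]}\le e^{2n^2/N}.
\end{equation}
It follows that $\cD$ and $\cE$ are closed and densely defined on each of these sectors.

\section{The linear approximation and its error}

We first show that for $\psi\in\cH_n$, $\chi\in\cH_{n-1}$ and $\nu=n/N\le1/4$,
\begin{align}
|H[\psi]-\cD[\psi]|&\le C\nu\,\cE[\psi],\label{diag}\\
|H(\chi,\psi)|&\le C\sqrt\nu\;\cE[\chi]^{1/2}\,\omega[\psi]^{1/2}.\label{off}
\end{align}

Write $T_l\cdot T_{l'}=\sum_AT_l^AT_{l'}^A$. The part of (\ref{H}) that preserves $n$ is
\begin{equation}\label{Hn}
H_0+\gamma\cC+\frac1N\sum_{l<l'}\big(\gamma\,T_l\cdot T_{l'}\,\kappa_{ll'}+\eta\,a_{ll'}\big)+\eta\sum_{ij}r_{ij}^\dagger r_{ij}\,a_{ij}+\frac\gamma N\int_0^\infty\frac{dk}{k^2}\,Y^{A\dagger}Y^A .
\end{equation}
For two quarks or two antiquarks $T_l\cdot T_{l'}=X_{ll'}-1/N$. For a quark and an antiquark $T_i\cdot T_j=-Nr_{ij}^\dagger r_{ij}+1/N$.

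The terms containing $r_{ij}^\dagger r_{ij}$ add up to $\sum_{ij}(\eta a-\gamma\kappa)_{ij}[r_{ij}\psi]$. By (\ref{kappa}), (\ref{kin}) and the Cauchy-Schwarz inequality, replacing $r_{ij}$ by $\pd_{ij}$ changes this sum by at most $C\nu\,\omega[\psi]$. After this replacement, and after using (\ref{kin}) and (\ref{coul}) on $H_0+\gamma\cC$, we have $\cD[\psi]$ up to $C\nu\,\cE[\psi]$.

The other two-body terms have color operators of norm at most $2$. By (\ref{kappa}) they are bounded by $(C/N)\sum_{l<l'}w_{ll'}\le C\nu\omega$. For the last term of (\ref{Hn}), Appendix A gives, for every $n$,
\begin{equation}\label{Y}
\int_0^\infty\frac{dk}{k^2}\sum_A\|Y^A(k)\psi\|^2\le\frac n2\,\omega[\psi].
\end{equation}
This proves (\ref{diag}).

One term of $H(\chi,\psi)$ is $(\gamma/N)\int dk\,k^{-2}\langle\rho^A\chi,Y^A\psi\rangle$. By (\ref{Y}) its modulus is at most $\gamma\,\cC[\chi]^{1/2}(\nu\,\omega[\psi]/2)^{1/2}$. The remaining terms come from $v_B-1$ and from $\sigma$, and Appendix A bounds them by $C\sqrt\nu\,\omega[\chi]^{1/2}\omega[\psi]^{1/2}$. This proves (\ref{off}).

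Summing (\ref{diag}) and (\ref{off}) over $n$ and using (\ref{DE}) gives our first result.

\medskip\noindent{\bf I.} {\it Assume (\ref{A}). There is $\theta_0\in(0,1/4]$ such that for $0<\theta\le\theta_0$ and every $N$,
\[
|H[\psi]-\cD[\psi]|\le C\sqrt\theta\;\cD[\psi],\qquad c\,\cE[\psi]\le H[\psi]\le C\,\cE[\psi]
\]
on $\bigoplus_{n\le\theta N}\cH_n$. The restriction of $H$ to this space is therefore a closed form, and at $P=1$ it defines a self-adjoint operator $H_N\ge c$.}
\medskip

Without scalars the restriction can be dropped. In that case
\[
H[\psi]=m_F^2\,\omega[\psi]+\frac\gamma N\int_0^\infty\frac{dk}{k^2}\sum_A\|J^A(k)\psi\|^2,
\]
and we take as domain all $\psi\in\bigoplus_{n\ge1}\cH_n$ for which this is finite. The integral is a supremum of bounded positive forms, obtained by keeping finitely many sectors of $J^A(k)\psi$ and a compact range of $k$. So the form is closed. Its domain is dense, because (\ref{I}) is onto for every $n$ and (\ref{key}), applied to one pairing at a time, shows that smooth compactly supported $F$ have finite energy. By (\ref{Y}), each component $\psi_n$ of a vector in the domain has finite $\cE$ and is itself in the domain. Finally $H\ge m_F^2\omega$.

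From now on $H_N$ denotes either the operator of I, with $\theta$ fixed, or this unrestricted fermionic operator with $m_F>0$. In the second case only $FF$ mesons are included in $h$ and $H_\infty$. Put $\Lambda=\lfloor N^{1/4}\rfloor$. Define $U$ to be the unitary map $I(I^\dagger I)^{-1/2}:\cF_n\to\cH_n$ for $n\le\Lambda$, and zero for $n>\Lambda$.

\medskip\noindent{\bf II.} {\it For all sufficiently large $N$,}
\begin{equation}\label{res}
\big\|H_N^{-1}-UH_\infty^{-1}U^\dagger\big\|\le CN^{-1/2}.
\end{equation}

To prove this, split the space into the blocks $\cH_1,\dots,\cH_\Lambda$ and a last block, numbered $\Lambda+1$, containing all higher sectors. Let $H_d$ be the block diagonal part of $H_N$. On block $n$ we have $H_d\ge c\,\omega\ge cn^2$ by (\ref{nsq}). On all blocks but the last we also have $H_d\ge c\,\cE$.

Only $\omega$ appears for the higher sector in (\ref{off}), so that bound applies to the last block as well. Hence, as forms,
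\[
H_N=H_d^{1/2}(1+B)H_d^{1/2},\qquad \|B_{n-1,n}\|\le C\sqrt{n/N},
\]
where $B$ connects only neighboring blocks. It follows that $\|B\|\le C\sqrt{\Lambda/N}\to0$ and $\|BH_d^{-1/2}\|\le CN^{-1/2}$. Therefore
\[
H_N^{-1}-H_d^{-1}=-H_d^{-1/2}(1+B)^{-1}BH_d^{-1/2}
\]
has norm at most $CN^{-1/2}$. On the last block $\|H_d^{-1}\|\le C\Lambda^{-2}\le CN^{-1/2}$.

On a block $n\le\Lambda$, equations (\ref{DE}), (\ref{fock}) and (\ref{diag}) give
\begin{equation}\label{block}
H[IF]=\big(1+O(n^2/N)\big)H_\infty[F],\qquad \|I-U\|\le Cn^2/N .
\end{equation}
Insert the first relation in $\langle\xi,H_d^{-1}\xi\rangle=\sup_F\big(2\,{\rm Re}\langle\xi,IF\rangle-H[IF]\big)$. We find that $H_d^{-1}$ lies between $(1\pm Cn^2/N)\,IH_\infty^{-1}I^\dagger$. Since $\|H_\infty^{-1}\|\le C/n^2$ on $\cF_n$, the operators $H_d^{-1}$ and $UH_\infty^{-1}U^\dagger$ differ on this block by at most $C/N$. This proves (\ref{res}).

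The limiting spectrum is easy to describe. On $n$ mesons with momentum fractions $z_1,\dots,z_n$, the operator $H_\infty$ multiplies by sums $\mu_{k_1}/z_1+\dots+\mu_{k_n}/z_n\ge n^2\mu_1$. Two mesons already fill $[4\mu_1,\infty)$. By (\ref{res}), each point of the spectrum of $H_N$ in a fixed bounded interval is within $O(N^{-1/2})$ of
\[
\{\mu_1,\mu_2,\dots\}\cup[4\mu_1,\infty),
\]
and each point of this set in the interval is within $O(N^{-1/2})$ of the spectrum of $H_N$. In particular, states with many partons produce no additional light levels.

\section{Beyond the linear approximation: all orders in $1/N$}

Fix $k$ with $\mu_k<4\mu_1$. By (\ref{res}) and the min-max principle, for large $N$ the lowest $k$ points of the spectrum of $H_N$, counted with multiplicity, are discrete eigenvalues $E_1\le\dots\le E_k$, and $E_k\to\mu_k$. Let $E_k^{(\ell)}$ be the $k$-th min-max value of $H$ on states with at most $\ell$ pairs. In this section constants may depend on $k$ and $\ell$.

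\medskip\noindent{\bf III.} {\it There are real numbers $c_{k,1},c_{k,2},\dots$, independent of $\theta$, such that for each $\ell\ge1$, as $N\to\infty$,}
\begin{equation}\label{series}
E_k=\mu_k+\sum_{r=1}^{\ell-1}\frac{c_{k,r}}{N^r}+O(N^{-\ell}),\qquad 0\le E_k^{(\ell)}-E_k\le CN^{-\ell}.
\end{equation}

We begin with the second statement. Let $\varphi$ be a normalized eigenvector of $H_N$ with eigenvalue $E\le E_k$. Let $\varphi_n$ be its component with $n$ pairs, and $\varphi_{\ge n}$ its part with at least $n$ pairs.

From $H_N\ge(1-\|B\|)H_d$, the relations (\ref{block}) and the bound on the last block, we have $H\ge4\mu_1-o(1)$ on vectors with no component in $\cH_1$. On such vectors $H-E\ge cH$. For $2\le n\le\ell+1$, test the eigenvalue equation against $\varphi_{\ge n}$ and use (\ref{off}):
\[
c\,H[\varphi_{\ge n}]\le(H-E)[\varphi_{\ge n}]=-H(\varphi_n,\varphi_{n-1})\le CN^{-1/2}\,\cE[\varphi_{n-1}]^{1/2}\,\cE[\varphi_n]^{1/2}.
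\]
We also have $\cE[\varphi_n]\le CH_d[\varphi_{\ge n}]\le CH[\varphi_{\ge n}]$ for $1\le n\le\ell+1$. Induction on $n$ gives
\begin{equation}\label{tail}
\cE[\varphi_n]+H[\varphi_{\ge n}]\le CN^{-(n-1)} .
\end{equation}

The same bound holds for any unit vector $\varphi$ in the span of the first $k$ eigenvectors. Its part with at most $\ell$ pairs then satisfies $\|\varphi_{\le\ell}\|^2\ge1-CN^{-\ell}$ and
\[
H[\varphi_{\le\ell}]=H[\varphi]-2\,{\rm Re}\,H(\varphi_\ell,\varphi_{\ell+1})-H[\varphi_{\ge\ell+1}]\le E_k+CN^{-\ell}.
\]
These truncated vectors span a $k$-dimensional trial space, so $E_k^{(\ell)}\le E_k+CN^{-\ell}$. The inequality $E_k\le E_k^{(\ell)}$ is immediate from the min-max principle.

It remains to show that, for fixed $\ell$ and large $N$, the value $E_k^{(\ell)}$ is a convergent power series in $1/N$. Put $\varepsilon=N^{-1/2}$ and consider $H(IF,IF')$ for $F\in\cF_n$, $F'\in\cF_{n'}$ and $n,n'\le\ell$. Insert (\ref{I}), and use (\ref{key}) for the factors of $\rho$ in $\cC$ and in the cross terms with $Y$. We obtain a finite sum of momentum integrals multiplied by color factors.

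Each integral is independent of $N$ and is a form bounded relative to $H_\infty$, by (\ref{e}), (\ref{hwe}) and the estimates of Appendix A. By (\ref{fierz}), each color factor is $N^{-(n+n')/2}$ times a Laurent polynomial in $N$. The sum is thus a Laurent polynomial in $\varepsilon$ with the parity of $n+n'$. By (\ref{off}) and (\ref{block}) it tends to $H_\infty(F,F')$, so it has no negative powers. Consequently
\[
H(IF,IF')=\langle H_\infty^{1/2}F,A(\varepsilon)H_\infty^{1/2}F'\rangle,\qquad \langle IF,IF'\rangle=\langle F,G(\varepsilon)F'\rangle ,
\]
where $A$ and $G$ are polynomials with bounded self-adjoint coefficients and $A(0)=G(0)=1$.

Substituting $F=H_\infty^{-1/2}A^{-1/2}F''$ in the Rayleigh quotient shows that $1/E_k^{(\ell)}$ is the $k$-th largest eigenvalue of
\[
K(\varepsilon)=A^{-1/2}H_\infty^{-1/2}\,G\,H_\infty^{-1/2}A^{-1/2}.
\]
This bounded operator is analytic near $\varepsilon=0$ and self-adjoint for real $\varepsilon$. Moreover $K(0)=H_\infty^{-1}$, and $K(-\varepsilon)=ZK(\varepsilon)Z$ with $Z=(-1)^n$.

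The number $1/\mu_k$ is an isolated eigenvalue of $K(0)$ of finite multiplicity. Let $Q(\varepsilon)$ be the Riesz projection of $K(\varepsilon)$ for a small circle around it, and let $Q_0=Q(0)$. The eigenvalues inside the circle are those of the finite matrix
\[
(Q_0QQ_0)^{-1/2}\,Q_0QKQ_0\,(Q_0QQ_0)^{-1/2}
\]
on the range of $Q_0$. That range lies in $\cF_1$, where $Z=-1$, so the matrix is even in $\varepsilon$. It is therefore a convergent power series in $1/N$ with Hermitian coefficients.

Rellich's theorem \cite[Ch.~II, \S6]{kato} states that a Hermitian matrix depending analytically on a real parameter has analytic eigenvalues and an analytic orthonormal eigenbasis. Finitely many analytic functions keep a fixed order for small positive $1/N$, so $E_k^{(\ell)}$ is given by one convergent series. By the bound on $E_k^{(\ell)}-E_k$, its coefficients through order $\ell-1$ do not change when $\ell$ is increased. They do not involve $\theta$. This proves III.

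We can also identify the first correction. Take $\ell=2$. On $\cF_1$ the map $I$ is unitary, and (\ref{Hn}) equals $h+\eta a/N-\gamma(e-\kappa)/N^2$. Define the three-meson vertex by
\[
\langle F,Vf\rangle=\lim_{N\to\infty}N^{1/2}H(IF,If),\qquad F\in\cF_2,\ f\in\cF_1 .
\]
By (\ref{off}), $H_\infty^{-1/2}Vh^{-1/2}$ is bounded. Consider an analytic eigenvector that reduces to $f$ at $\varepsilon=0$. The two-meson part of its eigenvalue equation shows that its component in $\cF_2$ is $-\varepsilon(H_\infty-\mu_k)^{-1}Vf+O(\varepsilon^2)$, in the form norm. Insert this in the one-meson part and project on $\ker(h-\mu_k)$. The coefficients $c_{k,1}$ belonging to this level are then the eigenvalues of the form
\begin{equation}\label{c1}
f\ \longmapsto\ \eta\,a[f]-\big\langle Vf,(H_\infty-\mu_k)^{-1}Vf\big\rangle,\qquad f\in\ker(h-\mu_k).
\end{equation}
For fermions this is the second order self-energy considered in \cite{bd,kochergin}. What we have added is that the sum over intermediate mesons converges and gives the true mass shift with remainder $O(N^{-2})$, for all four kinds of meson. When $\eta=0$, (\ref{c1}) shows that $c_{k,1}\le0$ for every level below threshold.

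\section{Appendix A: Kernel estimates}

We first prove (\ref{kappa}). The bound on $a$ is the Cauchy-Schwarz inequality. Put $u=v_B-1$. Then
\begin{equation}\label{u}
\frac{u(x,y)}{(x-y)^2}=\frac1{2\sqrt{xy}\,(\sqrt x+\sqrt y)^2},\qquad 0\le u(x,y)\le\frac{|x-y|}{2\sqrt{xy}} .
\end{equation}
The first expression has integral $1/x$ over $0<y<\infty$. Since $2|f(x)f(y)|\le|f(x)|^2+|f(y)|^2$, the form with this kernel is bounded in modulus by $\int|f|^2dx/x$. Likewise, with $u'=u(1-x,1-y)$, the form with kernel $u'/(x-y)^2$ is bounded by $\int|f|^2dx/(1-x)$. These are the $BF$ and $FB$ components of $\kappa$, and the $FF$ component vanishes.

The $BB$ kernel is $(u+u'+uu')/(x-y)^2$. By (\ref{u}) its last term is at most $\frac14[x(1-x)y(1-y)]^{-1/2}$, which contributes at most $\frac14w$. This proves (\ref{kappa}). It also gives $h\ge\min(m_F^2,\,m_B^2-5\gamma/4)\,w$.

Next we prove (\ref{Y}). With $q=k-p$, both species satisfy
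\[
\frac{y_s(p,q)^2}{k^2}\le\frac1{4pq}=\frac1{4k}\Big(\frac1p+\frac1q\Big).
\]
Bessel's inequality for the orthonormal matrices $T^A$, followed by Cauchy-Schwarz in $s$ and $p$, gives
\[
\frac1{k^2}\sum_A\|Y^A(k)\psi\|^2\le\frac12\sum_{s,\alpha,\beta}\int_0^kdp\,\Big(\frac1p+\frac1q\Big)\|d_{s\alpha}(q)b_{s\beta}(p)\psi\|^2 .
\]
The integral of the right side over $k$ is at most $\frac12\sum_{ij}w_{ij}[\psi]=\frac n2\omega[\psi]$.

Finally we bound the remaining terms of $H(\chi,\psi)$. By (\ref{fierz}), (\ref{u}) and the bound on $y_s$, they are a fixed finite number of expressions
\[
\frac1N\int dp\,dq\,dr\;W(p,q,r)\sum_\alpha\big\langle o_\alpha(p+q+r)\chi,\;o'_\alpha(r)\,d(q)\cdot b(p)\,\psi\big\rangle
\]
with $|W|\le C\,[pqr(p+q+r)]^{-1/2}$. Here $o,o'$ both annihilate quarks or both annihilate antiquarks, and species labels are suppressed.

Apply Cauchy-Schwarz first at fixed $p+q+r$, with weight $1/p+1/q+1/r$, and then in $p+q+r$ and $\alpha$. The first step produces
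\[
\int_{p+q+r={\rm const}}\frac{dp\,dq}{pq+qr+rp}.
\]
This integral is independent of the constant by scaling. It is finite because near a corner of the triangle the integrand behaves like the inverse distance to the corner. The squared modulus of our expression is therefore at most
\begin{align*}
&\frac C{N^2}\,\omega[\chi]\int dp\,dq\,dr\,\Big(\frac1p+\frac1q+\frac1r\Big)\sum_\alpha\|o'_\alpha(r)\,d(q)\cdot b(p)\psi\|^2\\
&\qquad\le\frac CN\,\omega[\chi]\sum_{i,j,l}\Big\|\Big(\frac1{p_i}+\frac1{p_j}+\frac1{p_l}\Big)^{1/2}r_{ij}\psi\Big\|^2 .
\end{align*}
We used that the color contraction $d\cdot b$ acts as $\sqrt N\,r_{ij}$. The last sum is finite for every $n$ when $\omega[\psi]$ is. For $n\le N/4$, (\ref{r}) and its counterpart for sums over $i$ bound it by $Cn\,\omega[\psi]$. This is the estimate used in (\ref{off}).

\section{Appendix B: Instability at large amplitude}

\noindent{\bf IV.} {\it Let scalars be present, with $\eta=0$ and any $m_B$. For each $N\ge2$, the form $H$ at $P=1$ is unbounded below on singlets with finitely many pairs. There is also a finite $\theta_1$ such that, for $\theta>\theta_1$ and large $N$, it takes negative values on singlets with at most $\theta N$ pairs.}
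\medskip

The mechanism is that squeezing very soft scalars lowers the effective mass of the hard ones, while a suitable hard mode has no self-repulsion. It was suggested by the logarithmic effective potential of Coleman and Weinberg \cite{cw}.

Choose real, smooth, normalized functions $f$ and $f_0$ with compact supports in $(1,2)$ and $(0,1)$ respectively. Put $f_\delta(p)=\delta^{-1/2}f_0(p/\delta)$ for $0<\delta<1/2$. Using scalar operators only, consider the normalized singlet
\[
\Psi\propto\exp\Big(\sqrt{\tfrac{R}{R+1}}\;b^\dagger(f)\cdot d^\dagger(f)-\tfrac1{\sqrt2}\,b^\dagger(f_\delta)\cdot d^\dagger(f_\delta)\Big)|0\rangle,\qquad R>0 .
\]
It is a product over colors of Gaussian states, so Wick's theorem applies.

Let $\phi(p)=b(p)/\sqrt p$ for $p>0$ and $\phi(p)=d^\dagger(-p)/\sqrt{|p|}$ for $p<0$. The scalar part of the current is
\[
\int dp\,(p+k/2):\!\phi^\dagger(p)T^A\phi(p+k)\!: .
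\]
The only nonzero contraction is $\langle:\!\phi_\alpha^\dagger(p)\phi_\beta(q)\!:\rangle=\delta_{\alpha\beta}\Gamma(p,q)$, where $\Gamma=\Gamma_1+\Gamma_2$ and
\[
\Gamma_1=\zeta(p)\zeta(q)\begin{cases}R,&pq>0,\\ \sqrt{R(R+1)},&pq<0,\end{cases}
\qquad
\Gamma_2=\zeta_\delta(p)\zeta_\delta(q)\begin{cases}1,&pq>0,\\ -\sqrt2,&pq<0.\end{cases}
\]
Here $\zeta(p)=f(|p|)/\sqrt{|p|}$, and $\zeta_\delta$ is built from $f_\delta$ in the same way.

The direct term in $\langle:\!J^\dagger J\!:\rangle$ vanishes because $T^A$ is traceless. The operator $\rho^\dagger\rho\,-:\!\rho^\dagger\rho\!:$ is $N-1/N$ times the number of partons with momentum above $k$. With $\gamma_N=\gamma(1-N^{-2})$ we obtain exactly
\begin{align}
\frac{\langle H\rangle}N={}&m_B^2\int\Gamma(p,p)\,dp+\gamma_N\int_0^\infty\frac{dk}{k^2}\Big[\int_{|p|>k}|p|\,\Gamma(p,p)\,dp\nonumber\\
&+\iint\big(p+\tfrac k2\big)\big(q+\tfrac k2\big)\Gamma(p,q)\Gamma(p+k,q+k)\,dp\,dq\Big].\label{wick}
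\end{align}

Consider first the terms containing only $\Gamma_1$. The integrals of $(p+k/2)\zeta(p)\zeta(p+k)$ over $p>0$, over $-k<p<0$ and over $p<-k$ are $j(k)$, $0$ and $-j(k)$, because the integrand is odd under $p\to-k-p$. Here
\[
j(k)=\int_0^\infty v_B(p,p+k)f(p)f(p+k)\,dp=1+O(k^2).
\]
The double integral in (\ref{wick}) is thus $2R^2j^2-2R(R+1)j^2=-2Rj^2$, and the term of order $R^2$ has cancelled. The total contribution of $\Gamma_1$ alone is
\[
2R\Big[m_B^2\int_0^\infty\zeta^2\,dp+\gamma_N\int_0^\infty\frac{dk}{k^2}\Big(\int_k^\infty f^2\,dp-j(k)^2\Big)\Big]\le C_1R,
\]
with $C_1$ independent of $N$, $f_0$ and $\delta$. By the same calculation, $\Gamma_2$ alone contributes at most a constant $C_2\ge0$, which depends on $f_0$ and $\delta$ but not on $R$ or $N$.

The two cross terms are equal, by the substitution $(p,q)\to(-k-p,-k-q)$. In $\Gamma_2(p,q)\Gamma_1(p+k,q+k)$ we have $|p|,|q|<\delta$, so both arguments of $\Gamma_1$ are positive on the support and the term is exactly proportional to $R$. The integral $\iint|\Gamma_2|$ is independent of $\delta$, and
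\[
\iint\Gamma_2\,dp\,dq=-2(\sqrt2-1)S^2,\qquad S=\int_0^1\frac{f_0(p)}{\sqrt p}\,dp .
\]
As $\delta\to0$, the sum of the cross terms divided by $\gamma_NR$ therefore tends to
\[
-(\sqrt2-1)\,S^2\int_0^\infty\zeta^2\,dp .
\]
Since $p^{-1/2}$ is not square integrable on $(0,1)$, we can make $S$ as large as we wish. Choosing first $f_0$ and then $\delta$, and using $\gamma_N\ge3\gamma/4$, we arrange that
\begin{equation}\label{neg}
\langle H\rangle\le N(C_2-R)\qquad\hbox{for all }R>0,\ N\ge2 .
\end{equation}

It remains to cut $\Psi$ off at $L$ pairs. All momenta in $\Psi$ lie in a fixed interval $[p_0,2]$ with $p_0>0$. The form $\cC$ is positive and preserves $n$, so the cutoff can only lower it. The other terms of $H$ are normal ordered with kernels bounded on that interval, so their matrix elements are bounded by a polynomial in $n$ and $N$.

The number of pairs in $\Psi$ is a sum of $N$ independent, identically distributed variables with mean $R+1$ and exponential tails. The change in these other terms therefore tends to zero as $L\to\infty$ at fixed $N$. By the Chernoff bound it also tends to zero as $N\to\infty$ with $L=\lfloor\theta N\rfloor$ and $\theta>R+1$.

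Taking $R=C_2+1$ in (\ref{neg}) proves the second statement of IV, with $\theta_1=C_2+2$. For the first, a bound $H\ge-C_3$ at $P=1$, with $C_3\ge0$, would give $H\ge-C_3/(2p_0)$ on all the truncated states. This contradicts (\ref{neg}) for large $R$.

Thus under the hypothesis (\ref{A}) alone, the restriction in I to a number of pairs of order $N$ cannot be removed. We have not determined whether a positive quartic coupling allows its removal.

\begin{thebibliography}{99}
\bibitem{thooft} G. 't Hooft, Nucl. Phys. {\bf B 75} (1974) 461.
\bibitem{scalar} S. S. Shei and H. S. Tsao, Nucl. Phys. {\bf B 141} (1978) 445; T. N. Tomaras, Nucl. Phys. {\bf B 163} (1980) 79.
\bibitem{aoki} K. Aoki, Phys. Rev. {\bf D 49} (1994) 573; K. Aoki and T. Ichihara, Phys. Rev. {\bf D 52} (1995) 6435.
\bibitem{rajeev} S. G. Rajeev, Int. J. Mod. Phys. {\bf A 9} (1994) 5583.
\bibitem{rt} S. G. Rajeev and O. T. Turgut, Commun. Math. Phys. {\bf 192} (1998) 493.
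\bibitem{kt} A. Konechny and O. T. Turgut, {\it Supergrassmannian and large N limit of quantum field theory with bosons and fermions}, hep-th/0107157.
\bibitem{math} P. Federbush and A. Tromba, Phys. Rev. {\bf D 15} (1977) 2913; S. Hildebrandt, Manuscripta Math. {\bf 24} (1978) 45.
\bibitem{flz} V. A. Fateev, S. L. Lukyanov and A. B. Zamolodchikov, arXiv:0905.2280; P. Meshcheriakov, arXiv:2509.19229; A. Litvinov, E. Shestopalov and N. Slavnov, arXiv:2611.21787.
\bibitem{bd} J. L. F. Barb\'on and K. Demeterfi, {\it Effective hamiltonians for $1/N$ expansion in two-dimensional QCD}, hep-th/9406046.
\bibitem{itakura} K. Itakura, {\it Boson expansion methods in (1+1)-dimensional light-front QCD}, hep-th/9604032.
\bibitem{kochergin} I. V. Kochergin, {\it $1/N$ corrections in QCD$_2$: small mass limit and threshold states}, arXiv:2405.04031.
\bibitem{sazdjian} H. Sazdjian, {\it Meson scattering and tetraquarks in two-dimensional QCD. II}, arXiv:2612.30518.
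\bibitem{koch} R. de Mello Koch, E. Joung and J. Yoon, {\it Color singlets at finite $N$: the shape of phase space and hidden fermions}, arXiv:2612.15870.
\bibitem{gmr} A. Guerrieri, A. Miscioscia and L. Rastelli, {\it Hadron masses from the lattice bootstrap}, arXiv:2612.35624.
\bibitem{dyson} F. J. Dyson, Phys. Rev. {\bf 102} (1956) 1217.
\bibitem{harrow} A. W. Harrow, {\it Approximate orthogonality of permutation operators, with application to quantum information}, arXiv:2309.00715.
\bibitem{bose} R. Seiringer, Commun. Math. Phys. {\bf 306} (2011) 565; M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. {\bf 68} (2015) 413; L. Bo{\ss}mann, S. Petrat and R. Seiringer, Forum Math. Sigma {\bf 9} (2021) e28.
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{cw} S. Coleman and E. Weinberg, Phys. Rev. {\bf D 7} (1973) 1888.
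\end{thebibliography}
\end{document}
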